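\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\age}{age}

\title{On the index of minimal models of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E30; Secondary: 14B05, 14C22, 14J40.}
\keywords{Minimal models, Cartier index, Picard number, flips, effective finite generation.}

\begin{document}

\begin{abstract}
By a theorem of Cascini and Zhang, the Picard number of a smooth projective 3-fold bounds the Cartier index of its minimal models. We show that this fails in every dimension $n\geq 5$: every positive integer is the index of the minimal models of a simply connected smooth $n$-fold of general type with $b_2=4$ and $b_3=0$. Consequently, these invariants do not bound the degrees of the generators of the canonical ring. The singularities in our examples are cyclic quotients, and we prove that $5$ is the smallest dimension in which this can happen for quotient singularities.
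\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program replaces a smooth projective variety of general type by a birational model with nef canonical class \cite{BCHM10}. In dimension 2, this model is smooth. Starting from dimension 3, it has terminal singularities, and its canonical divisor is only $\QQ$-Cartier. The least positive multiple that is Cartier is given by the \emph{index} of the model. Bounding the index is a necessary step towards any effective form of the finite generation of the canonical ring.

In dimension 3, the index is controlled by the topology of the initial variety. Building on work of Chen and Hacon \cite{CH11}, Cascini and Zhang proved that the index of a minimal model of a smooth projective 3-fold $Y$ is bounded in terms of the Picard number $\rho(Y)$ alone \cite{CZ14}. For related topological bounds on the birational geometry of 3-folds, see \cite{CL14,CT18}. The underlying reason is that a terminal 3-fold point of large index carries many divisors of discrepancy less than 1, and all of them have to appear on $Y$.

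In higher dimensions, terminal singularities are not classified, and the available results have a different nature. Kawamata proved that the flip of a smooth 4-fold is smooth \cite{Kaw89}. Han, Qi, and Zhuang bounded the singularities that occur along a minimal model program of general type, with constants that depend on the initial variety \cite{HQZ25}. If the minimal model has numerically trivial canonical class, its index is bounded in terms of the dimension by the recent preprint \cite{OAI26}. To our knowledge, the following question has remained open:
\begin{quote}
\emph{Is the index of a minimal model of a smooth projective variety $Y$ bounded in terms of $\dim Y$ and $\rho(Y)$?}
\end{quote}

We give a negative answer in all dimensions at least 5.

\begin{theorem}[cf.~Theorem~\ref{thm:main}]\label{intro:main}
Let $n\geq 5$ and $i\geq 1$. There is a simply connected smooth projective $n$-fold $Y$ of general type with
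\[
\rho(Y)=b_2(Y)=4\qquad\text{and}\qquad b_3(Y)=0,
\]
all of whose minimal models have index exactly $i$.
\end{theorem}

These varieties are isomorphic in codimension 1 to their minimal models. Thus, the index is created entirely by flips. We do not decide whether the index is bounded in terms of \emph{all} the Betti numbers of $Y$, since our construction gives no control on $b_4(Y)$.

\subsection{Additional results}

\subsubsection{Generators of the canonical ring}
The same examples rule out an effective finite generation theorem in terms of the dimension and the first three Betti numbers.

\begin{corollary}[cf.~Corollary~\ref{cor:ring}]
For $Y$ as in Theorem~\ref{intro:main}, constructed in Section~\ref{sec:proofs}, every set of homogeneous generators of $\bigoplus_{m\geq0}H^0(Y,mK_Y)$ contains an element whose degree is a positive multiple of $i$.
\end{corollary}

\subsubsection{Quotient singularities in dimension 4}
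Each of our examples has a minimal model with a single singular point, which is a cyclic quotient. For singularities of this kind, the dimension in Theorem~\ref{intro:main} is optimal.

\begin{theorem}[cf.~Theorem~\ref{thm:four}]\label{intro:four}
Let $Y$ be a smooth projective variety of dimension at most $4$. Every quotient singularity on a minimal model of $Y$ has index at most $2\rho(Y)-1$.
\end{theorem}

We leave open the case of arbitrary terminal 4-fold singularities.

\subsubsection{Flops of smooth 4-folds}
Matsuki observed that a flop of a smooth 4-fold can be singular \cite{Mat95}. In dimension 4, our construction shows that the Picard number does not bound the singularities obtained in this way. In particular, Theorem~\ref{intro:four} bounds the index but cannot bound the order of the local fundamental group.

\begin{theorem}[cf.~Theorem~\ref{thm:main}]\label{intro:flop}
For every $r\geq2$, there is a smooth projective $4$-fold $Y$ with $K_Y$ nef and big and $\rho(Y)=4$ that has a minimal model with a singular point of type $\frac1r(1,1,-1,-1)$.
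\end{theorem}

\subsection{Proof strategy}
The local input is a flip obtained by varying the quotient of a hypersurface by $\Gm$, in the manner of Reid and Brown \cite{Rei92,Bro99}. The hypersurface is $xy=g(z_1,z_2)$, where $g$ is a product of $r+1$ distinct linear forms. One side of the flip is Gorenstein and has a small resolution. The other side has a quotient singularity of order $r$.

The small resolution has $r$ independent local divisor classes, so its obvious compactifications have large Picard number. The main point is to find a compactification on which just one relatively ample combination of these classes survives. We choose a divisor $D$ representing such a combination. Then, we perturb the equation by general terms that vanish on $D$ and vanish to high order along the flipping locus. This preserves the local picture, while the Lefschetz theorem shows that $D$ is the only new global class; see Proposition~\ref{prop:perturb}. The idea of shrinking a class group by a general perturbation with prescribed base locus is due to Parameswaran and van Straten \cite{PvS93}; see also \cite{BN11}. Here, we also have to keep a smooth projective small resolution and to control the canonical model.

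\section{Preliminaries}

We work over $\CC$ and follow the terminology of \cite{KM98}. Cohomology has rational coefficients. Projective bundles parametrize rank one quotients, and we often omit pullbacks from the notation.

A \emph{minimal model} of a smooth projective variety $Y$ is a $\QQ$-factorial terminal projective variety that is birational to $Y$ and has nef canonical class. The \emph{index} of a variety $X$ (resp.\ of $X$ at a point $x$) is the least $i\geq1$ such that $iK_X$ is Cartier (resp.\ Cartier at $x$). We write $A_X(E)$ for the log discrepancy of a prime divisor $E$ over $X$. A proper birational morphism is \emph{small} if its exceptional locus has codimension at least 2.

\subsection{Quotient singularities}\label{sub:quot}
Let $G\subset \mathrm{GL}_n(\CC)$ be a finite group without pseudo-reflections, and set $X=\Aff^n/G$. If $\gamma\in G$ has eigenvalues $\exp(2\pi\sqrt{-1}\,a_k)$ with $0\leq a_k<1$, we set $\age(\gamma)=\sum_k a_k$. We use the following standard facts; see \cite{Rei87,IR96}.
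\begin{enumerate}
\item The index of $X$ at the origin is the order of $\det(G)$.
\item $X$ is terminal if and only if $\age(\gamma)>1$ for all $\gamma\neq1$.
\item Let $\gamma\neq1$. The monomial valuation with weights $a_k$ in eigencoordinates for $\gamma$ takes integer values on $\CC(X)$. Hence, it restricts to $c\cdot\mathrm{ord}_E$ for an exceptional divisor $E$ over $X$ and an integer $c\geq1$. We have $c\cdot A_X(E)=\age(\gamma)$.
\end{enumerate}

\subsection{Small resolutions of $cA$ points}
For $r\geq 1$, we set
\[
\lambda_j=z_1-jz_2\quad(0\leq j\leq r),\qquad g=\lambda_0\lambda_1\cdots\lambda_r .
\]
The origin is the only critical point of $xy-g(z_1,z_2)$ on $\Aff^4$. The next statement is classical; see \cite{Kat91}.

\begin{lemma}\label{lem:small}
The blow-up of $V=\{xy=g(z_1,z_2)\}\subset\Aff^4$ along the ideal $\prod_{j=1}^r(x,\lambda_0\cdots\lambda_{j-1})$ is smooth, and its fiber over the origin has dimension $1$.
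\end{lemma}

\begin{proof}
We blow up the factors one at a time, starting with $(x,\lambda_0)$. The chart $\lambda_0=xv$ is smooth, and the remaining ideals are principal on it. The chart $x=x'\lambda_0$ has equation $x'y=\lambda_1\cdots\lambda_r$, and the remaining ideals become $\lambda_0\cdot(x',\lambda_1\cdots\lambda_{j-1})$. By induction, the blow-up is covered by the smooth charts $\{uv=\lambda_j\}\subset\Aff^4$ for $0\leq j\leq r$, where $x=u\lambda_0\cdots\lambda_{j-1}$ and $y=v\lambda_{j+1}\cdots\lambda_r$. In each chart, the fiber over the origin is a curve contained in $\{z_1=z_2=uv=0\}$.
\end{proof}

\subsection{Perturbations of an equation}
We need the following form of Tougeron's implicit function theorem \cite{Tou68}.

\begin{lemma}\label{lem:tougeron}
Let $\mathfrak m$ be the maximal ideal of $\CC\{t_1,\dots,t_N\}$. Let $f\in\mathfrak m^2$, let $J$ be the ideal generated by its partial derivatives, and let $\mathfrak b\subset\mathfrak m$ be an ideal. For every $h\in J^2\mathfrak b$, there is an automorphism $\varphi$ of $\CC\{t_1,\dots,t_N\}$ such that $\varphi(f)=f+h$ and $\varphi(\mathfrak a)=\mathfrak a$ for every ideal $\mathfrak a\supset\mathfrak b$.
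\end{lemma}

\begin{proof}
Put $f_i=\partial f/\partial t_i$ and write $h=\sum f_if_jb_{ij}$ with $b_{ij}\in\mathfrak b$. For new variables $c_{ij}$, set $\xi_i=\sum_jf_jc_{ij}$. Taylor's formula gives
\[
f(t+\xi)=f(t)+\sum_{i,j}f_if_j\bigl(c_{ij}+Q_{ij}(t,c)\bigr),
\]
where each $Q_{ij}$ has order at least 2 in $c$. By the inverse function theorem, the system $c_{ij}+Q_{ij}(t,c)=b_{ij}$ has a solution with $c_{ij}\in\mathfrak b$. Then $\xi_i\in\mathfrak m^2$, so $\varphi(t_i)=t_i+\xi_i$ defines an automorphism. It is the identity modulo $\mathfrak b$. Thus, $\varphi(\mathfrak a)\subset\mathfrak a$ whenever $\mathfrak a\supset\mathfrak b$, and equality holds because the ring is Noetherian.
\end{proof}

\subsection{The Lefschetz theorem for quasi-projective varieties}

\begin{theorem}[{\cite[Part II, \S1.2]{GM88}}]\label{thm:lefschetz}
Let $U\subset\PP^N$ be a smooth connected locally closed subvariety of dimension $m$, and let $U'$ be a general hyperplane section. Then, $\pi_j(U')\to\pi_j(U)$ is bijective for $j\leq m-2$ and surjective for $j=m-1$. In particular, $H^j(U)\to H^j(U')$ is an isomorphism for $j\leq m-2$.
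\end{theorem}

\section{Main technical results}

We first explain how to lower the Picard number of a small resolution. Then, we construct the hypersurfaces to which we apply this procedure.

\subsection{Lowering the Picard number}

\begin{proposition}\label{prop:perturb}
Let $n\geq4$, and suppose that we are given:
\begin{enumerate}
\item a simply connected smooth projective variety $P$ of dimension $n+1$ with $b_2(P)=\rho(P)$ and $b_3(P)=0$;
\item a morphism $\pi\colon P\to\overline P$ onto a normal projective variety that is an isomorphism over the complement of a point $p$, with reduced fiber $F$ over $p$;
\item a normal irreducible hypersurface $X_0\subset P$ with singular locus $F$, defined by a section $f$ of a line bundle $\LL$; and
\item a projective resolution $\mu_0\colon Y_0\to X_0$ that is an isomorphism over $X_0\setminus F$, such that $\mu_0^{-1}(F)$ has codimension at least $2$ and $b_1(Y_0)=0$.
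\end{enumerate}
Let $H$ be the pullback of a very ample divisor on $\overline P$, and fix $k\geq1$. Then, for every $d\gg0$, there are
\[
q\in H^0(P,dH),\qquad h\in H^0(P,\II_F^k\otimes\LL(dH)),
\]
with $q$ nowhere zero on $F$, such that $X=\{qf+h=0\}$ is a normal variety with the following property. The blow-up $\mu\colon Y\to X$ of a suitable prime divisor $D\subset X$ is a small resolution, $Y$ is simply connected, and
\[
\rho(Y)=b_2(Y)=b_2(P)+1,\qquad b_3(Y)=0 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} We choose the divisor $D$.

Let $A$ be a $\mu_0$-ample divisor, and set $A_0=\mu_{0*}A$. Since $\mu_0$ is small, we have $\mu_{0*}\OO_{Y_0}(mA)=\OO_{X_0}(mA_0)$. After replacing $A$ by a multiple, the algebra $\bigoplus_{m\geq0}\OO_{X_0}(mA_0)$ is generated in degree 1.

For $e\gg0$, the sheaf $\pi_*\OO_{X_0}(-A_0+(e-1)H)$ is globally generated. Hence, the linear system $|-A_0+eH|$ embeds $X_0\setminus F$. Let $D$ be a general member. Then, $D^\circ=D\setminus F$ is smooth and irreducible, and $D$ is its closure. By Theorem~\ref{thm:lefschetz} and (4),
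\begin{equation}\label{eq:H1}
H^1(D^\circ)=H^1(X_0\setminus F)=H^1(Y_0)=0 .
\end{equation}
The ideal of $D$ in $X_0$ is isomorphic to $\OO_{X_0}(A_0-eH)$. Therefore, $Y_0$ is the blow-up of $X_0$ along $D$. As $X_0$ is singular along $F$, this forces $F\subset D$. We write $\II_D$ for the ideal of $D$ in $P$.

\medskip
\textbf{Step 2:} We choose $X$ and study it near $F$.

Let $J$ be the ideal of the partial derivatives of $f$, computed in local coordinates and a local trivialization of $\LL$. Near $F$, the zero set of $J$ is $F$. We are free to increase $k$. So, by the Nullstellensatz and compactness, we may assume that $\II_F^k\subset J^2\II_F$ holds on each of finitely many charts covering $F$.

Take $d$ large enough that $\pi_*(\II_D\II_F^k\otimes\LL((d-1)H))$ is globally generated, and consider the vector space
\[
\Lambda=f\cdot H^0(P,dH)+H^0(P,\II_D\II_F^k\otimes\LL(dH)).
\]
Let $\sigma=qf+h\in\Lambda$, with $q$ and $h$ general. The section $q$ comes from $\overline P$ and does not vanish at $p$, so it is nowhere zero on $F$. Set $X=\{\sigma=0\}$. It contains $D$, and we let $\mu\colon Y\to X$ be the blow-up along $D$.

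Near a point of $F$, an equation of $X$ is $f+h/q$, and $h/q\in J^2\cdot\II_D\II_F$. We apply Lemma~\ref{lem:tougeron} with $\mathfrak b=\II_D\II_F$. It shows that the analytic germs of $(X,D,F)$ and $(X_0,D,F)$ at this point are isomorphic. Hence, $X$ is normal along $F$, $Y$ is smooth along $\mu^{-1}(F)$, and $\mu^{-1}(F)$ has codimension at least 2 in $Y$.

\medskip
\textbf{Step 3:} We study $X$ away from $F$.

Let $Q$ be the blow-up of $P\setminus F$ along the smooth codimension 2 subvariety $D^\circ$. Its exceptional divisor $E$ is a $\PP^1$-bundle over $D^\circ$. Consider the sections of $\II_D\II_F^k\otimes\LL((d-1)H)$. They generate $\II_D\otimes\LL((d-1)H)$ on $P\setminus F$, so they embed $Q$ in the product of $P\setminus F$ and a projective space. Moreover, $|H|$ embeds $P\setminus F$. The space $\Lambda$ contains the products of these sections with the sections of $H$. Hence, after removing the fixed component $E$, it defines a locally closed embedding of $Q$.

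The section $\sigma$ cuts out a general hyperplane section $Y^\circ$ of $Q$. By Bertini's theorem, $Y^\circ$ and $Y^\circ\cap E$ are smooth and irreducible, of dimensions $n$ and $n-1$. In particular, $X\setminus D=Y^\circ\setminus E$ is smooth and irreducible. Since $X$ is a hypersurface and $D$ has codimension 2 in $P$, it follows that $X$ is integral. Furthermore, $Y^\circ$ is the strict transform of $X\setminus F$, that is, $Y^\circ=Y\setminus\mu^{-1}(F)$. Thus, $Y$ is a smooth projective variety.

On $D^\circ$, the section $\sigma$ induces a general element of a space of sections generating the rank 2 bundle $\II_D/\II_D^2\otimes\LL(dH)$. So, its zero locus $\Sigma\subset D^\circ$ has dimension at most $n-3$. The variety $X$ is smooth outside $F\cup\Sigma$, and $\mu$ is an isomorphism there. The fibers of $\mu$ over $\Sigma$ have dimension at most 1. Together with Step 2, this shows that $X$ is normal and $\mu$ is small.

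\medskip
\textbf{Step 4:} We compute the topology of $Y$.

Set $W=\mu^{-1}(D)$. Then, $Y\setminus W=X\setminus D$ is a general hyperplane section of $P\setminus D$. Since $D$ is irreducible of codimension 2, the variety $P\setminus D$ is simply connected and $H^2(P\setminus D)=H^2(P)$. There is also an exact sequence
\[
0=H^3(P)\to H^3(P\setminus D)\to\QQ\cdot[D]\to H^4(P).
\]
Its last map is injective, so $H^3(P\setminus D)=0$. By Theorem~\ref{thm:lefschetz}, $Y\setminus W$ is simply connected, with $H^2(Y\setminus W)=H^2(P)$ and $H^3(Y\setminus W)=0$. In particular, $Y$ is simply connected.

The only divisorial component of $W$ is the closure $\widetilde D$ of $Y^\circ\cap E$. Thus, the kernel of $H^2(Y)\to H^2(Y\setminus W)$ is spanned by the nonzero class $[\widetilde D]$. We obtain
\[
H^2(Y)=H^2(P)\oplus\QQ\cdot[\widetilde D],
\]
which gives $\rho(Y)=b_2(Y)=b_2(P)+1$.

Finally, $H^3(Y)$ is a quotient of $H^3_W(Y)$, which is the Borel--Moore homology group $H^{\mathrm{BM}}_{2n-3}(W)$. The complement of $Y^\circ\cap E$ in $W$ has dimension at most $n-2$. Hence, this group injects into
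\[
H^{\mathrm{BM}}_{2n-3}(Y^\circ\cap E)=H^1(Y^\circ\cap E)=H^1(E)=H^1(D^\circ)=0,
\]
where we used Poincar\'e duality, Theorem~\ref{thm:lefschetz}, and \eqref{eq:H1}. So $b_3(Y)=0$.
\end{proof}

\subsection{A family of conic bundles}\label{sub:conic}
Fix $n\geq4$ and $r\geq2$. Let $L$ be the hyperplane class of $B=\PP^{n-3}$, and let
\[
Z=\PP_B\bigl(\OO\oplus\OO(L)^{\oplus2}\bigr),
\]
with tautological class $M$. The three summands give fiber coordinates $v\in H^0(M)$ and $z_1,z_2\in H^0(M-L)$. The classes $L$ and $M$ are globally generated, and $aL+bM$ is ample for $a,b>0$. A curve in $Z$ has $M$-degree 0 if and only if it lies in the section $\{z_1=z_2=0\}$.

Next, let
\[
P=\PP_Z\bigl(\OO((r+1)M)\oplus\OO(L+rM)\oplus\OO(rL+M)\bigr),
\]
with tautological class $H_0$ and fiber coordinates
\[
w\in H^0(H_0-(r+1)M),\qquad x\in H^0(H_0-L-rM),\qquad y\in H^0(H_0-rL-M).
\]
Both $xy$ and $g(z_1,z_2)w^2$ are sections of $\LL=\OO_P(2H_0-(r+1)(L+M))$. We set
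\[
f=xy-g(z_1,z_2)w^2,\qquad X_0=\{f=0\},\qquad F=\{z_1=z_2=x=y=0\}\cong B .
\]

\begin{lemma}\label{lem:setup}
The class $H_0$ is globally generated. If $\pi\colon P\to\overline P$ is the associated contraction, then $P$, $\pi$, $F$, and $X_0$ satisfy the assumptions of Proposition~\ref{prop:perturb}, with $b_2(P)=3$.
\end{lemma}

\begin{proof}
The variety $P$ is a tower of projective bundles of dimension $n+1$. This gives (1) and $b_2(P)=3$.

The class $H_0$ is globally generated because the three summands defining $P$ are. Let $C$ be a curve with $H_0\cdot C=0$. If $x$ does not vanish on $C$, then $(L+rM)\cdot C\leq0$. In this case $C$ lies in a fiber of $P\to Z$, where $H_0$ is ample, a contradiction. So $x$ vanishes on $C$, and for the same reason so does $y$. On the section $\{x=y=0\}\cong Z$, we have $H_0\sim(r+1)M$. Thus, the curves of $H_0$-degree 0 are exactly those in $F$. This proves (2).

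The hypersurface $X_0$ is smooth where $x\neq0$ or $y\neq0$. Where $x=y=0$, we have $w\neq0$, and the divisor $\{g=0\}\subset Z$ is smooth outside $\{z_1=z_2=0\}$. So the singular locus of $X_0$ is $F$, which has codimension 3. Since $X_0\to Z$ has connected fibers, $X_0$ is normal and irreducible. This proves (3).

Let $Y_0$ be the blow-up of $X_0$ along the product of the ideal sheaves $(x,\lambda_0\cdots\lambda_{j-1})$ for $1\leq j\leq r$. Each of them is invertible outside $F$. This is clear where $x\neq0$. Where $y\neq0$, the section $x$ is a multiple of $g$. At a point outside $F$ with $x=y=0$, exactly one $\lambda_l$ vanishes, and it is a multiple of $x$. Near $F$ and locally over $B$, the variety $X_0$ is the product of an open subset of $B$ and the 3-fold $V$ of Lemma~\ref{lem:small}. Hence, $Y_0$ is smooth, and the preimage of $F$ has dimension $n-2$. Solving $f=0$ for $y$ shows that $Y_0$ is rational, so $b_1(Y_0)=0$. This proves (4).
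\end{proof}

\subsection{Flipping the ambient space}\label{sub:flip}
We keep the notation of \S\ref{sub:conic}. The open set $T=\{vw\neq0\}\subset P$ contains $F$ and is the complement of the divisor of $v^{r+1}w\in H^0(H_0)$. So, it is the preimage of an affine open set $\overline T\subset\overline P$. We trivialize $M$ and $H_0$ on $T$ by setting $v=w=1$. Then, $T$ is the total space of $\OO(-1)^{\oplus3}\oplus\OO(-r)$ over $B$.

Let $s=(s_1,\dots,s_{n-2})$ be homogeneous coordinates on $B$, and let $\Gm$ act on $\Aff^{n+2}$ with weights
\[
\begin{array}{ccccccc}
s_1&\cdots&s_{n-2}&z_1&z_2&x&y\\ \hline
1&\cdots&1&-1&-1&-1&-r
\end{array}
\]
Then, $T=\{s\neq0\}/\Gm$. The locus $\{s=0\}$ has codimension at least 2. Hence, the sections of $mL$ on $T$ are the polynomials of weight $m$, and $\overline T$ is the affine quotient of $\Aff^{n+2}$. Consider the opposite quotient
\[
T^+=\{(z_1,z_2,x,y)\neq0\}/\Gm ,
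\]
which is the $\mathrm{Proj}$ of the ring of polynomials of nonpositive weight. The morphism $T^+\to\overline T$ is an isomorphism away from $p=\pi(F)$, and its fiber over $p$ is $\PP(1,1,1,r)$. In particular, it is small. The transform of $-L$ is $\QQ$-Cartier on $T^+$ and ample over $\overline T$.

We glue $T^+$ to $P\setminus F$ and obtain a small projective morphism $\pi^+\colon P^+\to\overline P$. For a divisor $N$ on $P$, we write $N^+$ for its transform on $P^+$. As before, $H$ is the pullback of a very ample divisor on $\overline P$.

\begin{lemma}\label{lem:positive}
Set $N_d=K_P+X_0+dH$, with $d\gg0$. If $n\geq5$, then $N_d^+$ is ample. If $n=4$, then $N_d$ and $N_d^+$ are pullbacks of an ample divisor on $\overline P$.
\end{lemma}

\begin{proof}
On $T$, we have $K_P\sim(-(n-2)+3+r)L$ and $X_0\sim-(r+1)L$. Therefore,
\[
(K_P+X_0)|_T\sim-(n-4)L .
\]
If $n\geq5$, it follows that $(K_P+X_0)^+$ is $\pi^+$-ample. If $n=4$, it follows that $K_P+X_0$ descends to a Cartier divisor on $\overline P$. In both cases, the claim holds for $d\gg0$.
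\end{proof}

\section{Proof of the main statements}\label{sec:proofs}

\subsection{Unboundedness results}

\begin{theorem}\label{thm:main}
Let $n\geq4$ and $r\geq2$. There is a simply connected smooth projective $n$-fold $Y$ of general type, with $\rho(Y)=b_2(Y)=4$ and $b_3(Y)=0$, such that the following hold.
\begin{enumerate}
\item $Y$ is isomorphic in codimension $1$ to a minimal model $Y^+$ whose only singular point has type $\frac1r(1,\dots,1,-1,-1)$.
\item If $n=4$, then $K_Y$ is nef.
\item If $n\geq5$, then the canonical model and every minimal model of $Y$ have a point of this type. Their index is $r/\gcd(r,n-4)$, and it is attained at that point.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:setup}, we may apply Proposition~\ref{prop:perturb} to the data of \S\ref{sub:conic}. We take $k=r+2$, and we take $d$ large enough for Lemma~\ref{lem:positive} to hold as well. We obtain a hypersurface $X=\{\sigma=0\}$, where $\sigma=qf+h$, and a small resolution $\mu\colon Y\to X$ given by the blow-up of a divisor $D$. The variety $Y$ has the required topological invariants. By adjunction, $K_X\sim N_d|_X$, and $K_Y=\mu^*K_X$. Thus, (2) follows from Lemma~\ref{lem:positive}.

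Let $X^+\subset P^+$ be the strict transform of $X$, and let $S\subset X^+$ be its fiber over $p$. Then, $X^+\setminus S=X\setminus F$.

\medskip
\textbf{Step 1:} We determine the singularities of $X^+$ along $S$.

On $T$, the sections $q$ and $h$ are polynomials of weights $0$ and $-(r+1)$, with $q(0)\neq0$ and $h\in(z_1,z_2,x,y)^{r+2}$. A monomial of degree $m$ in $z_1,z_2,x,y$ has weight at most $-m$. Hence, every monomial of $h$ and every nonconstant monomial of $q$ involves some $s_j$. We deduce that
\begin{equation}\label{eq:restriction}
\sigma|_{s=0}=q(0)\bigl(xy-g(z_1,z_2)\bigr).
\end{equation}

The hypersurface $\widehat X=\{\sigma=0\}\subset\Aff^{n+2}$ has no component inside $\{s=0\}$, which has codimension at least 2. Therefore,
\[
X^+\cap T^+=\bigl(\widehat X\setminus\{z_1=z_2=x=y=0\}\bigr)/\Gm .
\]
By \eqref{eq:restriction}, $S$ is the surface $\{xy=g\}\subset\PP(1,1,1,r)$, and $\widehat X$ is smooth at all its points with $s=0$ other than the origin.

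Such a point has trivial stabilizer unless it lies on the $y$-axis. So $X^+$ is smooth along $S$, except at the image $o$ of that axis. Near $o$, it is the quotient of the slice $\widehat X\cap\{y=1\}$ by the group of $r$-th roots of unity. At the fixed point, we have $\partial\sigma/\partial x=q(0)\neq0$. Thus, $s_1,\dots,s_{n-2},z_1,z_2$ are local eigencoordinates on the slice, and $o$ has type
\[
\tfrac1r(\underbrace{1,\dots,1}_{n-2},-1,-1).
\]
This singularity is isolated. The nontrivial group elements have ages
\[
(n-2)\frac jr+2\cdot\frac{r-j}{r}=2+\frac{(n-4)j}{r},\qquad 1\leq j\leq r-1 .
\]
By \S\ref{sub:quot}, the point $o$ is terminal of index $r/\gcd(r,n-4)$.

\medskip
\textbf{Step 2:} We construct $Y^+$.

By Step 1, $X^+$ is normal and $K_{X^+}$ is Cartier outside $o$. The divisors $K_{X^+}$ and $N_d^+|_{X^+}$ are linearly equivalent on the complement of $S$, and $S$ has codimension $n-2\geq2$. So they are $\QQ$-linearly equivalent on $X^+$. By Lemma~\ref{lem:positive}, $K_{X^+}$ is nef and big, and it is ample if $n\geq5$.

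Let $\Sigma$ be the singular locus of $X\setminus F$. By Step 1, it is closed in $X^+$. Let $D^+$ be the strict transform of $D$. The ideal $\OO_{X^+}(-rD^+)$ is invertible on $X^+\setminus\Sigma$. On the smooth variety $X^+\setminus(S\cup\Sigma)$, it equals the $r$-th power of the ideal of $D$ in $X\setminus F$. So these two ideals glue to an ideal sheaf on $X^+$. Let $Y^+\to X^+$ be its blow-up.

This morphism is an isomorphism over $X^+\setminus\Sigma$, and it coincides with $\mu$ over $X^+\setminus S$. Hence, it is small, $Y^+$ is projective, and $o$ is the only singular point of $Y^+$. Furthermore, $Y^+$ is isomorphic to $Y$ in codimension 1. It is $\QQ$-factorial and terminal, and $K_{Y^+}$ is nef and big, being the pullback of $K_{X^+}$. This proves (1) and shows that $Y$ is of general type.

\medskip
\textbf{Step 3:} We prove (3).

Assume $n\geq5$. Since $Y^+\to X^+$ is small, $X^+$ is terminal. As $K_{X^+}$ is ample, $X^+$ is the canonical model of $Y$. By Step 1, it has the stated properties.

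Let $Y'$ be any minimal model of $Y$. By the basepoint-free theorem, there is a crepant birational morphism $Y'\to X^+$. It is small because $X^+$ is terminal. So, it is an isomorphism over a neighborhood of the $\QQ$-factorial point $o$. Elsewhere, $K_{Y'}$ is the pullback of a Cartier divisor. The claim follows.
\end{proof}

Theorem~\ref{intro:flop} is the case $n=4$. For $i\geq2$, Theorem~\ref{intro:main} follows by taking $r=i(n-4)$. For $i=1$, we take a smooth hypersurface of large multidegree in $(\PP^1)^3\times\PP^{n-2}$, which is its own canonical model.

\subsection{Canonical ring results}

\begin{corollary}\label{cor:ring}
Let $Y$ be as in Theorem~\ref{thm:main}, with $n\geq5$, and set $i=r/\gcd(r,n-4)$. Then, every set of homogeneous generators of $R=\bigoplus_{m\geq0}H^0(Y,mK_Y)$ contains an element whose degree is a positive multiple of $i$.
\end{corollary}

\begin{proof}
We have $X^+=\mathrm{Proj}\,R$ and $R_m=H^0(X^+,mK_{X^+})$. Some generator $\tau$, of degree $m>0$, does not belong to the homogeneous prime ideal of $o$. Then, a power of $\tau$ is a section of a line bundle that does not vanish at $o$. So the member of $|mK_{X^+}|$ defined by $\tau$ avoids $o$. Hence, $mK_{X^+}$ is Cartier at $o$, and $i$ divides $m$.
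\end{proof}

\subsection{Index results in dimension at most 4}
The next proof counts divisors of small discrepancy, as in the 3-fold case.

\begin{theorem}\label{thm:four}
Let $Y$ be a smooth projective variety of dimension $n\leq4$, and let $X$ be a minimal model of $Y$. If $x\in X$ is analytically a quotient singularity of index $i$, then $i\leq2\rho(Y)-1$.
\end{theorem}

\begin{proof}
Since $K_X$ is nef and $X$ is terminal, the negativity lemma gives $A_X(E)\geq A_Y(E)$ for every divisor $E$. A divisor that is exceptional over $Y$ has $A_Y(E)\geq2$. It follows that $Y\dashrightarrow X$ is a birational contraction. It also follows that every exceptional divisor over $X$ with $A_X(E)<2$ is a divisor on $Y$ contracted by this map. So, there are at most $\rho(Y)-\rho(X)\leq\rho(Y)-1$ such divisors.

Write the germ $x\in X$ as $\Aff^n/G$, where $G$ has no pseudo-reflections. The group $\det(G)$ has order $i$. Thus, for each $1\leq j\leq i-1$, there is $\gamma\in G$ with $\age(\gamma)\equiv j/i \pmod 1$. We have
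\[
\age(\gamma)+\age(\gamma^{-1})\leq n\leq4,
\]
and neither summand is an integer. So one of them, say $a$, is less than 2.

By \S\ref{sub:quot}(3), we have $a=c\cdot A_X(E)$ for an exceptional divisor $E$ over the germ and an integer $c\geq1$. Since $A_X(E)>1$, we get $c=1$. Because $X$ is terminal, a divisor with $A_X(E)<2$ appears on every resolution of the germ. In particular, $E$ is a local component of an exceptional divisor on a resolution of $X$.

Hence, each pair $\{j,i-j\}$ gives an exceptional divisor over $X$ with $A_X(E)<2$ and $A_X(E)\equiv\pm j/i\pmod1$. Different pairs give different divisors, and there are at least $(i-1)/2$ pairs.We conclude that $(i-1)/2\leq\rho(Y)-1$.
\end{proof}

\end{document}
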